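\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rad}{\operatorname{Rad}_{\operatorname{Ell}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

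\title{Abstract quotients of countably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group is an abstract quotient of a countably compact Hausdorff group if and only if it is virtually abelian. We also prove that every countable simple quotient of such a group is finite. Both results hold in ZFC.

The main tool is a relative version of Thom's theorem on convergent sequences in discrete groups. As an application, we describe homomorphisms from locally countably compact groups to acylindrically hyperbolic groups. The description corrects a theorem of Bogopolski and Corson, from which one alternative is missing.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a class of topological groups, one would like to know which discrete groups are images of its members under homomorphisms that are not assumed to be continuous. For compact groups there is a remarkable answer of Nikolov and Segal~\cite{NS}: every finitely generated abstract quotient of a compact group is finite. In this paper we determine what happens under the weaker assumption of countable compactness. Informally,

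\medskip
\centerline{\it the word ``finite'' has to be replaced by ``virtually abelian''.}
\medskip

All topological groups below are Hausdorff. Recall that a space is \emph{countably compact} if every sequence in it has a cluster point, and \emph{locally countably compact} if every point has a countably compact neighborhood.

Homomorphisms from locally compact and from completely metrizable groups to discrete groups have been studied since the work of Dudley~\cite{Du}; see~\cite{CC,CV,CCK}. Bogopolski and Corson~\cite{BC} proposed to include locally countably compact groups in this theory, and pointed out how little is known about their structure. The usual methods solve infinite systems of equations by passing to a limit in all variables at once. This is not available here, since the square of a countably compact group need not be countably compact~\cite{HMRS}.

Our main result is the following classification.

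\begin{bigtheorem}\label{A}
A finitely generated group is an abstract quotient of a countably compact group if and only if it is virtually abelian.
\end{bigtheorem}

The second theorem does not require finite generation.

\begin{bigtheorem}\label{B}
Let $G$ be a countable abstract quotient of a countably compact group. Then every nonabelian chief factor of $G$ is finite. In particular, if $G$ is simple, then it is finite.
\end{bigtheorem}

Countable compactness cannot be weakened to pseudocompactness, since the free group of rank continuum admits a pseudocompact group topology~\cite{DS}.

Both theorems rest on the fact that noncommutativity forces a countably compact group to contain many convergent sequences. We call a sequence $(w_n)$ in an abstract group $F$ \emph{rapid} if, for every finite-dimensional unitary representation $\pi$ of $F$, we have $\|\pi(w_n)-1\|\leqslant 2^{-n}$ for all sufficiently large $n$.

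\begin{bigtheorem}\label{C}
Let $F$ be a finitely generated group and let $\psi:F\rightarrow G$ be an epimorphism onto a group which is not virtually abelian. Then $F$ contains a rapid sequence $(w_n)$ such that $\psi(w_n)\neq 1$ for all $n$.
\end{bigtheorem}

Thom~\cite{Thom} proved that a finitely generated group which is not virtually abelian contains a sequence of nontrivial elements converging to $1$ in every compact homomorphic image. Apart from the rate of convergence, this is the case $F=G$. The new difficulty arises when $G$ is virtually solvable and $F$ is not. For instance, if $F$ is free and $G$ is the Heisenberg group, we must control all representations of $F$ with dense image in a semisimple group, although none of them factors through $G$.

We apply these results to acylindrically hyperbolic groups. Following~\cite{BC}, let $\Rad(G)$ be the set of elements of $G$ which are elliptic for every acylindrical action of $G$ on a hyperbolic space.

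\begin{bigtheorem}\label{D}
Let $H$ be a locally countably compact group and let $\varphi:H\rightarrow G$ be an abstract homomorphism to an arbitrary group. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\varphi(H)\subseteq \Rad(G)$.
\item[(b)] $\varphi(H)$ is virtually cyclic.
\item[(c)] Some open normal subgroup of $H$ has finite image.
\end{enumerate}
\end{bigtheorem}

\begin{remark}
Theorem A of~\cite{BC} asserts that (a) or (c) holds whenever $H$ is completely metrizable or locally countably compact. The second case is false as stated. Indeed, there is a countably compact group $H$ with an epimorphism onto $\Z$. We have $\Rad(\Z)=0$, and every open subgroup of $H$ has finite index, so both (a) and (c) fail. The same example contradicts the countably compact cases of \cite[Theorems C and D]{BC} and \cite[Theorem 1]{CCK}.

The gap is in part (b) of the proof of \cite[Proposition 5.1]{BC}. The sets $J_i$ defined there are taken to be closed, but a continuous image of a countably compact set need not be closed. The completely metrizable cases are not affected, and we use them in Section~\ref{Applications}.
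\end{remark}

\begin{remark}
The ``if'' part of Theorem~\ref{A} uses a free abelian group all of whose finite powers are countably compact. Countably compact free abelian groups were constructed by Tkachenko~\cite{Tk} under the Continuum Hypothesis, and in ZFC by Fraga and Rodrigues~\cite{FR}. Finite powers were treated by Tomita~\cite{To} under additional axioms. Since we need finite powers in ZFC, we include a proof. It follows the established scheme of declaring basis elements to be ultrafilter limits, with different ultrafilters for different sequences as in~\cite{HMRS}, and we claim no novelty for the method.
\end{remark}

\noindent
{\bf Problem 1.} {\it Which countable groups are abstract quotients of countably compact groups?}

\medskip

Here is the plan of the paper. Section~\ref{Background} contains background and shows that a rapid sequence makes a countably compact group completely metrizable in a new topology. Theorem~\ref{C} is proved in Section~\ref{ProofC}. In Section~\ref{Systems} we study infinite systems of equations, using a theorem of Nikolov and Segal which depends on the classification of finite simple groups. Theorem~\ref{B} and the ``only if'' part of Theorem~\ref{A} are proved in Section~\ref{ProofB}, and the ``if'' part in Section~\ref{ProofA}. Theorem~\ref{D} and an application to mapping class groups are given in Section~\ref{Applications}.

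\section{Critical groups and rapid sequences}\label{Background}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$.

\subsection{Critical groups}

A group is \emph{prime} if no two of its nontrivial normal subgroups commute. Equivalently, for any $x,y\neq 1$ there is $g$ with $[x^g,y]\neq 1$. If the intersection of all nontrivial normal subgroups of a group is nontrivial, it is called the \emph{monolith}.

\begin{definition}
A finitely generated group is \emph{critical} if it is not virtually abelian, but all its proper quotients are.
\end{definition}

\begin{lemma}\label{critical}
Every finitely generated group which is not virtually abelian has a critical quotient. A critical group $G$ has the following properties.
\begin{enumerate}
\item[(a)] $G$ has no nontrivial finite normal subgroup.
\item[(b)] $G$ is prime or virtually metabelian.
\item[(c)] $G$ is residually finite or has an infinite perfect monolith.
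\end{enumerate}
\end{lemma}

\begin{proof}
Finitely generated virtually abelian groups are finitely presented, so the first statement follows from Zorn's lemma. Statement (a) holds because a finitely generated finite-by-(virtually abelian) group is virtually abelian.

If $A,B$ are nontrivial normal subgroups of $G$, then $A\cap B\neq 1$, since otherwise $G$ embeds in $G/A\times G/B$. If $A$ and $B$ commute, then $A\cap B$ is abelian, and (b) follows.

All proper quotients of $G$ are residually finite. So if $G$ is not, it has a monolith $M$, which is infinite by (a). Finitely generated virtually metabelian groups are residually finite~\cite{Hall}. Hence $M$ is nonabelian, and $[M,M]=M$.
\end{proof}

\subsection{A complete metric}

For a unitary matrix $a$ we set $|a|=\|a-1\|$, using the operator norm. This function is subadditive and invariant under conjugation and inversion, and
\begin{equation}\label{comm}
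|[a,b]|\leqslant 2|a||b|,\qquad |[a,b]|\leqslant 2\min\{|a|,|b|\}.
\end{equation}
For a set $\Lambda$ of unitary representations we write $|w|_\Lambda=\sup_{\rho\in\Lambda}|\rho(w)|$. Note that a rapid sequence in a subgroup is rapid in the whole group.

\begin{lemma}\label{metric}
Let $(w_n)$ be a rapid sequence in a countably compact group $H$. Then $H$ admits a completely metrizable group topology in which $w_n\rightarrow 1$.
\end{lemma}

\begin{proof}
Let $\Pi_m$ be the set of continuous finite-dimensional unitary representations $\pi$ of $H$ such that $|\pi(w_n)|\leqslant 2^{-n}$ for all $n\geqslant m$. These sets increase, and every continuous finite-dimensional unitary representation belongs to one of them. A countably compact group is precompact, so by the Peter--Weyl theorem these representations separate points. Therefore
$$d(x,y)=\sum_{m\geqslant 1} 2^{-m}|x^{-1}y|_{\Pi_m}$$
is a bi-invariant metric, and $d(w_n,1)\rightarrow 0$.

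Let $(h_i)$ be a Cauchy sequence for $d$, and let $h$ be a cluster point of it in the original topology. For $\pi\in\Pi_m$ the sequence $\pi(h_i)$ converges, uniformly in $\pi$, and its limit must be $\pi(h)$. Hence $d(h_i,h)\rightarrow 0$.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{ProofC}

The spaces $\Hom(F,U(m))$ carry the topology of pointwise convergence, and so are compact. A \emph{compact set of representations} is a compact subset of their disjoint union.

\subsection{Prime quotients}

The first lemma uses the contraction of commutators near the identity, as in~\cite{Thom}.

\begin{lemma}\label{small}
Let $\psi:F\rightarrow Q$ be an epimorphism onto an infinite prime group, and let $\Lambda$ be a compact set of representations of $F$. For every $\varepsilon>0$ there is $w\in F$ with $|w|_\Lambda<\varepsilon$ and $\psi(w)\neq 1$.
\end{lemma}

\begin{proof}
Let $\rho\in\Lambda$. Among infinitely many elements with distinct images in $Q$, two have close images under $\rho$. So there is $x$ with $\psi(x)\neq 1$ and $|\rho(x)|<1/4$. By compactness, $\Lambda$ is covered by sets $U_1,\dots,U_k$ for which there are $x_i$ with $\psi(x_i)\neq 1$ and $|x_i|_{U_i}\leqslant 1/4$.

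Replace $x_i$ repeatedly by $[x_i^g,x_i]$, choosing $g$ so that the image in $Q$ stays nontrivial. By~\eqref{comm} we reach $|x_i|_{U_i}<2^{-k}\varepsilon$. Now put $y_1=x_1$ and $y_i=[y_{i-1}^{g_i},x_i]$, with $g_i$ chosen so that $\psi(y_i)\neq 1$. By~\eqref{comm}, $w=y_k$ is as required.
\end{proof}

Applying this to $\bigcup_{m\leqslant n}\Hom(F,U(m))$ and $\varepsilon=2^{-n}$, we obtain the following.

\begin{corollary}\label{primecase}
If $\psi:F\rightarrow Q$ is an epimorphism onto an infinite prime group, then $F$ contains a rapid sequence with $\psi(w_n)\neq 1$ for all $n$.
\end{corollary}

\subsection{Adjoint representations}

For the rest of this section $F$ is finitely generated. Let $\g$ run over representatives of the isomorphism classes of nonzero compact semisimple Lie algebras. We give $\g$ the Euclidean norm with $\|Y\|^2=-\tr(\ad Y)^2$. Then $\Aut(\g)$ is a compact group of orthogonal matrices. Its identity component $\Inn(\g)$ has trivial centralizer in $\Aut(\g)$.

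\begin{notation}
Let $\Omega$ be the space of all homomorphisms $\rho:F\rightarrow\Aut(\g)$, for all $\g$, such that $\rho(F)$ is infinite and acts irreducibly on $\g$. We write $\dim\rho=\dim\g$.
\end{notation}

\begin{lemma}\label{Omega}
The space $\Omega$ is locally compact and second countable. For $\rho\in\Omega$ the following holds.
\begin{enumerate}
\item[(a)] The closure of every nontrivial normal subgroup of $\rho(F)$ contains $\Inn(\g)$. In particular, $\rho(F)$ is prime and is not virtually solvable.
\item[(b)] Only scalars commute with $\rho(F)$ in $\End(\g)$. Thus $\rho$ is absolutely irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed subgroup of positive dimension normalized by $\rho(F)$ contains $\Inn(\g)$, since its Lie algebra is a nonzero invariant subspace of $\g$. This applies to the closure of $\rho(F)$. It then applies to the closure $D$ of any nontrivial normal subgroup, because $D$ contains the nontrivial connected group $[D,\Inn(\g)]$. This proves (a).

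An endomorphism commuting with $\Inn(\g)$ is scalar on each simple ideal. These ideals are permuted transitively by $F$, which gives (b).

By Jordan's theorem, $F$ has a subgroup $F_0$ of finite index, depending only on $\g$, such that $\rho(F_0)$ is abelian whenever $\rho(F)$ is finite. By (a), $\Omega$ is therefore defined by two open conditions: $\rho$ is irreducible and $\rho(F_0)$ is nonabelian.
\end{proof}

For a compact set $\Lambda\subseteq\Omega$, let $\mathcal{A}(\Lambda)$ be the uniform closure of the real linear span of the matrix-valued functions $\rho\mapsto\rho(g)$ on $\Lambda$, where $g\in F$. This is an algebra.

\begin{lemma}\label{average}
Let $\Lambda\subseteq\Omega$ be compact.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there are $h_1,\dots,h_p\in F$ such that, for all $\rho\in\Lambda$ and $X\in\End(\g)$,
$$\Bigl\|\frac1p\sum_{i=1}^p\rho(h_i)X\rho(h_i)^{-1}-\frac{\tr X}{\dim\rho}\Bigr\|\leqslant\eta\|X\|.$$
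\item[(b)] $\mathcal{A}(\Lambda)$ contains every continuous real function on $\Lambda$ which takes equal values on equivalent linear representations.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lazy simple random walk on $F$ for a finite symmetric generating set. The corresponding averaging operator on $\End(\g)$ is self-adjoint, has spectrum in $[0,1]$, and fixes only the scalars. It depends continuously on $\rho$, so its spectral gap is uniform on $\Lambda$. A high power of it gives (a).

By (a), $\mathcal{A}(\Lambda)$ contains the functions $\rho\mapsto\tr\rho(g)/\dim\rho$. They separate inequivalent absolutely irreducible representations. So (b) follows from the Stone--Weierstrass theorem.
\end{proof}

\subsection{An approximation lemma}

The next lemma is the main step. As in the Solovay--Kitaev algorithm, an approximation is improved by multiplying it by commutators of small elements. Here this is done for all representations in $\Lambda$ simultaneously.

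\begin{lemma}\label{approx}
There are numbers $\delta_d>0$, $d\in\N$, with the following property. Let $\Lambda\subseteq\Omega$ be compact, and let $R$ be a normal subgroup of $F$ with $\rho(R)\neq 1$ for all $\rho\in\Lambda$. Suppose that $t\in\mathcal{A}(\Lambda)$ satisfies $t(\rho)\in\Aut(\g)$ and $|t(\rho)|\leqslant\delta_{\dim\rho}$ for all $\rho\in\Lambda$. Then $t$ is a uniform limit of functions $\rho\mapsto\rho(u)$ with $u\in R$.
\end{lemma}

\begin{proof}
We use the bi-invariant Riemannian metric on $\Inn(\g)$ given by the norm on $\g$. The map $\exp:\g\rightarrow\Inn(\g)$ is $1$-Lipschitz, and $a\exp(Y)a^{-1}=\exp(aY)$ for $a\in\Aut(\g)$. By the logarithm of an element we mean one of smallest norm. This norm is the distance from the element to $1$.

Fix a small $\eta>0$. Choose $h_1,\dots,h_p$ as in Lemma~\ref{average}(a). Choose an integer $q\geqslant 1$ and finitely many integers $n_g$ such that
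$$\Bigl\|\frac1q\sum_g n_g\rho(g)-t(\rho)\Bigr\|\leqslant\eta\qquad(\rho\in\Lambda).$$
For $r,u\in R$ put $r_i=h_irh_i^{-1}$ and define the following element of $R$, with the products taken in any fixed order:
$$c(u,r)=\prod_{i=1}^p\Bigl[\,r_i^{\,q},\ u^{-1}\Bigl(\prod_g(gr_ig^{-1})^{n_g}\Bigr)u\,\Bigr].$$

\medskip
{\bf Step 1.} {\it Computation of $\rho(c(u,r))$.}
Let $\rho\in\Lambda$ and $d=\dim\rho$. Suppose that $\rho(r)$ is close to $1$, with logarithm $Y$, and that $e=\rho(u)^{-1}t(\rho)$ has logarithm $Z$ with $\|Z\|\leqslant 1$. Put $Y_i=\rho(h_i)Y$. Below, the constants in $O(\cdot)$ depend only on $d$. Those in $O'(\cdot)$ may also depend on $p$, $q$ and the $n_g$, but not on $u$, $r$ or $\rho$.

By the Baker--Campbell--Hausdorff formula, the two entries of the $i$-th commutator have logarithms
$$qY_i\qquad\text{and}\qquad q\bigl(eY_i+O(\eta\|Y\|)\bigr)+O'(\|Y\|^2).$$
Moreover, $eY_i=Y_i+[Z,Y_i]+O(\|Z\|^2\|Y\|)$. Hence the commutator has logarithm
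$$q^2\Bigl(-(\ad Y_i)^2Z+O\bigl((\|Z\|^2+\eta)\|Y\|^2\bigr)\Bigr)+O'(\|Y\|^3).$$
Sum over $i$ and apply Lemma~\ref{average}(a) to $X=-(\ad Y)^2$, whose trace is $\|Y\|^2$. We obtain
\begin{equation}\label{step}
\rho(c(u,r))=\exp\bigl(\kappa(Z+Z')\bigr),\qquad \kappa=\frac{pq^2\|Y\|^2}{d},
\end{equation}
where
$$\|Z'\|\leqslant C_d(\|Z\|^2+\eta)+O'(\|Y\|)$$
and $C_d\geqslant 1$ depends only on $d$.

Put $z_d=1/(4C_d)$. Choose $\delta_d$ so that, whenever $\dim\g=d$, every $a\in\Aut(\g)$ with $|a|\leqslant\delta_d$ lies in $\Inn(\g)$ at distance at most $z_d$ from $1$. Put $\theta=2(C_d+1)\eta$. Only finitely many dimensions occur in $\Lambda$, so we may assume that $\theta\leqslant z_d$ for all of them.

Call $r\in R$ \emph{small} if $|r|_\Lambda$ is so small that, throughout $\Lambda$, formula~\eqref{step} is valid, $\kappa\leqslant 1$, and the term $O'(\|Y\|)$ is at most $\eta$.

\medskip
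{\bf Step 2.} {\it One correction.}
Let $r$ be small and $\|Z\|\leqslant z_d$. Replace $u$ by $u\,c(u,r)$, and let $Z_{\rm new}$ be the new value of $Z$. Then
\begin{align*}
\|Z_{\rm new}\|&=\dist\bigl(\exp(\kappa Z+\kappa Z'),\exp Z\bigr)\leqslant(1-\kappa)\|Z\|+\kappa\|Z'\|\\
&\leqslant\Bigl(1-\frac{3\kappa}{4}\Bigr)\|Z\|+\frac{\kappa\theta}{2}.
\end{align*}
Consequently
\begin{equation}\label{contract}
\|Z_{\rm new}\|-\theta\leqslant\Bigl(1-\frac{3\kappa}4\Bigr)\bigl(\|Z\|-\theta\bigr).
\end{equation}
In particular, $\|Z_{\rm new}\|\leqslant z_d$.

\medskip
{\bf Step 3.} {\it Iteration.}
Let $\rho\in\Lambda$. By Lemma~\ref{small}, applied to the prime group $\rho(F)$, there is $w$ with $|w|_\Lambda$ arbitrarily small and $\rho(w)\neq 1$. Choose $r_0\in R$ with $\rho(r_0)\neq 1$. For suitable $g$ the element $r=[w^g,r_0]$ is a small element of $R$ with $\rho(r)\neq 1$.

By compactness, there are finitely many small elements and a number $\kappa_0>0$ such that, at every point of $\Lambda$, one of them has $\kappa\geqslant\kappa_0$. Start with $u=1$ and apply Step~2 with these elements in cyclic order. By~\eqref{contract}, after finitely many rounds we have $\|Z\|\leqslant 2\theta$ throughout $\Lambda$. Since $\eta$ was arbitrary, the lemma follows.
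\end{proof}

Lemma~\ref{approx} applies only to functions close to $1$. To reach arbitrary elements, we cut $\Omega$ into countably many pieces and keep the pieces apart.

\begin{proposition}\label{exhaust}
There are compact sets $\Lambda_1\subseteq\Lambda_2\subseteq\dots$ with union $\Omega$ and normal subgroups $F_n$ of finite index in $F$ with the following properties.
\begin{enumerate}
\item[(a)] Every subgroup of finite index in $F$ contains $F_n$ for all large $n$.
\item[(b)] Let $R$ be a normal subgroup with $F/R$ virtually solvable. For all $x\in F_n$ and $\varepsilon>0$ there is $r\in R\cap F_n$ with $|xr|_{\Lambda_n}<\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate all pairs $(d_j,V_j)$, where $d_j\in\N$ and $V_j$ is a finite subset of $F$ generating a subgroup of finite index. Put
$$O_j=\{\rho\in\Omega\mid \dim\rho=d_j\ \text{ and }\ |\rho(v)|\leqslant\delta_{d_j}\text{ for all }v\in V_j\}.$$
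These sets are closed, and membership in them depends only on the linear equivalence class of $\rho$.

They cover $\Omega$. Indeed, for $\rho\in\Omega$ the group $F'=\rho^{-1}(\Inn(\g))$ has finite index in $F$ and dense image in the connected group $\Inn(\g)$. Hence $F'$ is generated by elements $v$ with $|\rho(v)|\leqslant\delta_{\dim\rho}$. Since $F'$ is finitely generated, finitely many of them suffice.

The sets $P_j=O_j\setminus\bigcup_{i<j}O_i$ are locally closed and partition $\Omega$. Write $P_j$ as an increasing union of compact sets $P_{j,n}$, and put $\Lambda_n=\bigcup_{j\leqslant n}P_{j,n}$. Let $F_n$ be the largest normal subgroup of $F$ contained in $\langle V_1\rangle\cap\dots\cap\langle V_n\rangle$. Then (a) holds.

We prove (b). The group $F/(R\cap F_n)$ is virtually solvable, so $\rho(R\cap F_n)\neq 1$ for all $\rho\in\Omega$ by Lemma~\ref{Omega}(a). Let $\Gamma$ be the group of uniform limits on $\Lambda_n$ of functions $\rho\mapsto\rho(r)$ with $r\in R\cap F_n$.

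For $j\leqslant n$, the characteristic function $\chi_j$ of $P_{j,n}=P_j\cap\Lambda_n$ is continuous on $\Lambda_n$. It belongs to $\mathcal{A}(\Lambda_n)$ by Lemma~\ref{average}(b). For $v\in V_j$, Lemma~\ref{approx} shows that $\Gamma$ contains the function
$$\rho\mapsto\chi_j(\rho)\rho(v)+1-\chi_j(\rho).$$
Since $x\in\langle V_j\rangle$, the same is true with $x$ in place of $v$. Multiplying these functions over $j\leqslant n$, we see that $\rho\mapsto\rho(x)$ belongs to $\Gamma$.
\end{proof}

\subsection{Completion of the proof}

By Lemma~\ref{critical} we may assume that $G$ is critical. If $G$ is prime, we apply Corollary~\ref{primecase}. Otherwise $G$ is virtually metabelian, and we apply Proposition~\ref{exhaust} to $R=\ker\psi$.

Since $G$ is not virtually abelian, there are $x_n,y_n\in F_n$ such that $w_n=[x_n,y_n]$ does not belong to $R$. Multiplying $x_n$ by an element of $R\cap F_n$, we may assume that $|x_n|_{\Lambda_n}\leqslant 4^{-n}$. We show that $(w_n)$ is rapid.

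Let $\pi$ be a finite-dimensional unitary representation of $F$, and let $L^0$ be the identity component of the closure of $\pi(F)$. The Lie algebra of $L^0$ is the direct sum of its center and of semisimple ideals $\g_1,\dots,\g_s$, on each of which $F$ acts irreducibly. These actions $\rho_1,\dots,\rho_s$ belong to $\Omega$. For all large $n$ we have $\rho_1,\dots,\rho_s\in\Lambda_n$ and $\pi(F_n)\subseteq L^0$.

The adjoint homomorphism $L^0\rightarrow\prod_i\Inn(\g_i)$ is a surjective submersion with central kernel. Therefore $\pi(x_n)=z_na_n$, where $z_n$ is central in $L^0$ and $|a_n|\leqslant C4^{-n}$, with $C$ depending only on $\pi$. Then
$$|\pi(w_n)|=|[a_n,\pi(y_n)]|\leqslant 2C4^{-n}\leqslant 2^{-n}$$
for all large $n$. \hfill $\Box$

\section{Infinite systems of equations}\label{Systems}

In this section $\varphi:H\rightarrow G$ is an epimorphism from a completely metrizable group onto a countable group. By \cite[Proposition 3.5]{CC}, all sufficiently small neighborhoods of $1$ in $H$ have the same image $N$. Continuity of the group operations shows that $N$ is a normal subgroup of $G$.

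\subsection{Solving systems}

A \emph{polynomial} is an expression built from variables and elements of $N$ by multiplication, inversion, and conjugation by fixed elements of $G$. A \emph{system} consists of countably many variables and, for each variable $x$, one equation $x=P_x$ with $P_x$ a polynomial. We require that the relation ``$y$ occurs in $P_x$'' has no directed cycles.

The following lemma is a form of the nested equations argument which goes back to Higman~\cite{Hi}; compare \cite{Du,HH,BC}.

\begin{lemma}\label{solve}
Every system has a solution in $N$.
\end{lemma}

\begin{proof}
Lift all constants to $H$, obtaining expressions $\widetilde P_x$, and enumerate the variables as $x_1,x_2,\dots$. We choose elements $k_n\in\ker\varphi$ recursively. Let $v_n$ be the assignment which satisfies $x_i=k_i\widetilde P_{x_i}$ for $i\leqslant n$ and gives the value $1$ to all other variables. It is well defined because there are no cycles, and its values lie in $\varphi^{-1}(N)$.

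Suppose that $k_1,\dots,k_{n-1}$ are chosen. Give $x_n$ a value $h\in H$, give the later variables the value $1$, and solve the first $n-1$ equations. The resulting assignment $v(h)$ depends continuously on $h$, and $v(1)=v_{n-1}$. Since there are no cycles, the value $a$ of $\widetilde P_{x_n}$ at $v(h)$ does not depend on $h$.

As $\varphi(a)\in N$, there are elements $h$ arbitrarily close to $1$ with $\varphi(h)=\varphi(a)$. Choose one for which $v(h)$ is within $2^{-n}$ of $v_{n-1}$ in each coordinate, in a fixed complete metric. Put $k_n=ha^{-1}$, so that $v_n=v(h)$.

The assignments $v_n$ converge coordinatewise. The limit takes values in the open, hence closed, subgroup $\varphi^{-1}(N)$, and its image under $\varphi$ is a solution.
\end{proof}

\subsection{Residually finite groups}

We use the following result of Nikolov and Segal.

\begin{theorem}[{see \cite[Theorem 1.2]{NS}}]\label{NS}
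For every $r$ there is $f$ with the following property. Let $C$ be a finite group with a symmetric generating set $\{s_1,\dots,s_r\}$, and let $D$ be a normal subgroup of $C$. Then every element of $[D,C]$ is a product of $f$ elements of the form $[y_1,s_1]\cdots[y_r,s_r]$ with $y_i\in D$.
\end{theorem}

\begin{proposition}\label{RF}
If $G$ is critical and residually finite, then $N=1$.
\end{proposition}

\begin{proof}
Suppose that $N\neq 1$. Then $N$ is infinite by Lemma~\ref{critical}(a). We use bars for closures in the profinite completion of $G$. Let $C_0\geqslant C_1\geqslant\dots$ be a cofinal chain of normal subgroups of finite index in $G$.

Fix $n$, and put $C=C_n$, $D=N\cap C$ and $e=|G:C|$. The group $G/D$ is virtually abelian, hence finitely presented. So $D$ is the normal closure of a finite set in $G$, and also in $C$. Thus $D/[D,C]$ is a finitely generated abelian group, and $D^e[D,C]$ has finite index in $N$.

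By Theorem~\ref{NS} and compactness, there are $s_1,\dots,s_k\in C$ such that every element of the closure of $D^e[D,C]$ is a value on $\overline N^{\,k+1}$ of the polynomial
$$P_n(y_0,\dots,y_k)=y_0^e\,[y_1,s_1]\cdots[y_k,s_k].$$
Therefore $\overline N=N\cdot P_n(\overline N^{\,k+1})$. On the other hand, all values of $P_n$ lie in $\overline{C_n}$.

Let $v\in\overline N$. Write $v=b\,P_0(y_0,\dots,y_k)$ with $b\in N$ and $y_i\in\overline N$. Decompose each $y_i$ in the same way using $P_1$, and continue. We obtain a system whose variables are the vertices of a rooted tree, together with a solution in $\overline N$ having value $v$ at the root.

In any solution, the values at level $n$ are determined modulo $\overline{C_n}$. Hence so is the value at the root, for every $n$. Thus all solutions have value $v$ at the root, and $v\in N$ by Lemma~\ref{solve}. It follows that $N=\overline N$ is a countably infinite compact group, which is impossible.
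\end{proof}

\subsection{Groups with a perfect monolith}

The aim of this subsection is to prove the following.

\begin{proposition}\label{monolith}
If $G$ has an infinite perfect monolith $M$, then $N=1$.
\end{proposition}

We suppose that $N\neq 1$, so that $M\leqslant N$. Note that $M$ has trivial centralizer in $G$.

\begin{notation}
We put
$$W_L(c;z_1,\dots,z_{2L})=\prod_{j=1}^L(c^{-1})^{z_{2j-1}}\,c^{z_{2j}}.$$
For an element $c$ of a group $Q$, let $B_L(c)$ be the set of values of $W_L(c;\cdot)$ on $Q^{2L}$. This set contains $1$ and is invariant under inversion and conjugation. If $c'\in B_l(c)$, then $B_L(c')\subseteq B_{2lL}(c)$.

A subset of $M$ is \emph{bounded} if it is contained in a product $B_1(c_1)\cdots B_1(c_r)$ with $c_i\in M$, the sets being computed in $M$. Products and inverses of bounded sets are bounded.
\end{notation}

We shall also consider systems with an \emph{input}, that is, one additional variable $u$ without an equation. A function $f:N\rightarrow N$ is \emph{representable} if there is such a system, with a distinguished variable $x\neq u$, every solution of which in $N$ satisfies $x=f(u)$. Compositions of representable functions are representable, and so are polynomials in them.

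If $f_1,f_2,\dots$ are representable, we can identify the input of the $j$-th system with the distinguished variable of the next one. Then Lemma~\ref{solve} gives
\begin{equation}\label{thread}
x_0,x_1,\ldots\in N\quad\text{with}\quad x_{j-1}=f_j(x_j)\ \text{ for all }j\geqslant 1.
\end{equation}

\begin{lemma}\label{avoid}
Let $\omega$ be a representable function, $\xi\in N$, and $Y(u,z)$ a polynomial in $u$ and a $k$-tuple $z$. Let $T\subseteq M^k$ be a finite set such that for each $u\in N$ there is $t\in T$ with $\omega(Y(u,t))\neq\xi$. Then there is a representable function $f$ such that $\omega(f(u))\neq\xi$ and $f(u)\in Y(u,M^k)$ for all $u\in N$.
\end{lemma}

\begin{proof}
Enumerate $N=\{q_0,q_1,\dots\}$. We construct tuples of variables $z_n$ and finite sets $T_n$ of tuples from $M$. We also construct functions $Y_n(u,z_n)$ which are polynomials in $z_n$ and in finitely many representable functions of $u$. They will satisfy
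\begin{equation}\label{test}
\text{for each $u\in N$ there is $t\in T_n$ with $\omega(Y_n(u,t))\neq\xi$.}
\end{equation}
We start with $Y_0=Y$ and $T_0=T$.

Given $Y_n$ and $T_n$, choose $b_n\in T_n$ with $\omega(Y_n(q_n,b_n))\neq\xi$. Put
$$E(u)=\xi^{-1}\omega(Y_n(u,b_n)),\qquad d=E(q_n)\neq 1,\qquad e_n(u)=E(u)^{-1}d.$$
The function $e_n$ is representable. We have $e_n(q_n)=1$, and $e_n(u)=d$ whenever $E(u)=1$.

The elements $[d^g,z]$, with $g\in G$ and $z\in M$, generate a nontrivial normal subgroup of $G$ contained in $M$, hence all of $M$. So there is a tuple $Z_n(c,z_{n+1})$ of products of expressions $W_1(c^g;z,z')$, with $z,z'$ among the new variables $z_{n+1}$, such that each of the finitely many tuples $b_n^{-1}t$, $t\in T_n$, is a value of $Z_n(d,\cdot)$ on a tuple from $M$. Let $T_{n+1}$ consist of one such tuple for each $t$, together with the trivial tuple. Impose the equations
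\begin{equation}\label{pin}
z_n=b_n\,Z_n(e_n(u),z_{n+1}),
\end{equation}
and obtain $Y_{n+1}$ from $Y_n$ by this substitution.

We verify~\eqref{test} for $n+1$. If $E(u)\neq 1$, the trivial tuple works, since it gives $z_n=b_n$. If $E(u)=1$, then $e_n(u)=d$, so suitable members of $T_{n+1}$ give all values $z_n\in T_n$.

Consider the system formed by the equation $x=Y(u,z_0)$, all equations~\eqref{pin}, and systems representing the functions $e_n$. In a solution with $u=q_n$ we have $e_n(u)=1$, hence $z_n=b_n$. Then $z_{n-1},\dots,z_0$ are determined, and they have entries in $M$. So the system represents the function $f(q_n)=Y_n(q_n,b_n)$, which is as required.
\end{proof}

\begin{lemma}\label{bounded}
The set $M$ is bounded.
\end{lemma}

\begin{proof}
Suppose not, and enumerate $N=\{\xi_1,\xi_2,\dots\}$. We construct representable functions $f_j$ such that $\omega_j=f_1\circ\dots\circ f_j$ omits the value $\xi_j$ and $\{u^{-1}\omega_j(u)\mid u\in N\}$ is a bounded subset of $M$. This contradicts~\eqref{thread}, since $x_0=\omega_j(x_j)$ for all $j$.

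Let $\omega_0$ be the identity. Suppose that $u^{-1}\omega_{j-1}(u)$ lies in a bounded set $B$ for all $u$. Choose $t\in M\setminus BB^{-1}$. Then $\omega_{j-1}(u)\neq\omega_{j-1}(ut)$ for all $u$, so one of these two values differs from $\xi_j$.

Since $M$ is perfect, $t=Z(t_0)$, where $Z$ is a product of expressions $W_1(c;z,z')$ with $c\in M$, and $t_0\in M^k$. Apply Lemma~\ref{avoid} to $\omega_{j-1}$, $\xi_j$, $Y(u,z)=uZ(z)$ and $T=\{1,t_0\}$. We obtain $f_j$ such that $\omega_j$ omits $\xi_j$ and $u^{-1}\omega_j(u)\in Z(M^k)B$. The latter set is bounded.
\end{proof}

\begin{lemma}\label{path}
Let $Q$ be a nontrivial quotient of the group $M$. Then there are $\delta\in Q\setminus\{1\}$ and $L\in\N$ such that $\{c\in Q\mid\delta\notin B_L(c)\}$ does not generate $Q$.
\end{lemma}

\begin{proof}
Suppose not, and list the elements of $Q$ as $\xi_1,\xi_2,\dots$. Starting from $P_0(z)=z$, we construct words $P_n$ with constants in $Q$ such that $P_n$ is nonconstant on $Q$, omits $\xi_n$, and is obtained from $P_{n-1}$ by a substitution.

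Let $P=P_{n-1}$ have $L$ occurrences of variables. Choose a tuple $b$ with $P(b)\neq\xi_n$, and put $\delta=P(b)^{-1}\xi_n$. By assumption, $C=\{c\mid\delta\notin B_L(c)\}$ generates $Q$. Since $Q$ is perfect, the sets $B_1(c)$, $c\in C$, also generate $Q$.

Hence we can pass from $b$ to a tuple where $P$ has a different value, by multiplying one coordinate at a time by an element of one of these sets. Consider the first step at which the value changes. It starts at a tuple $b'$ with $P(b')=P(b)$ and multiplies some coordinate $b'_i$ by an element of $B_1(c)$ with $c\in C$. Substitute
$$z_i=b_i'\,W_1(c;z',z''),\qquad z_j=b_j'\quad(j\neq i),$$
where $z',z''$ are new variables. The resulting word $P_n$ is nonconstant. Its values lie in $P(b)B_L(c)$, so it omits $\xi_n$.

Lift the constants to $M$ and regard all these substitutions as a system. All right-hand sides take values in $M$ on arguments from $N$. So the solution given by Lemma~\ref{solve} lies in $M$ and can be projected to $Q$. The value of the first variable is then a value of every $P_n$, a contradiction.
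\end{proof}

\begin{proof}[Proof of Proposition~\ref{monolith}]
By Lemma~\ref{bounded}, $M=B_1(c_1)\cdots B_1(c_r)$. In particular, $M$ is its own normal closure of a finite set, so it has a maximal normal subgroup $K$. The quotient $Q=M/K$ is nonabelian and simple, and the conjugates of $K$ in $G$ intersect trivially.

\medskip
{\it Case 1.} Suppose that $Q$ is finite. Then $K$ has infinitely many conjugates. Apply Lemma~\ref{path} to $M$ itself, obtaining $\delta$ and $L$.

If $\delta$ lies outside two distinct conjugates of $K$, then their union generates $M$ and consists of elements $c$ with $\delta\notin B_L(c)$. This is impossible, so $\delta$ lies in all conjugates of $K$ but one. Since the conjugates of $\delta$ in $G$ generate $M$, every $c_i$ lies in all but finitely many conjugates of $K$. Hence some conjugate of $K$ contains all $c_i$ and equals $M$, a contradiction.

\medskip
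{\it Case 2.} Suppose that $Q$ is infinite. Since $Q$ is simple, Lemma~\ref{path} gives $\delta\neq 1$ and $l$ such that $\delta\in B_l(c)$ for all $c\in Q\setminus\{1\}$. The image of each $c_i$ lies in some $B_m(\delta)$. Hence there is $L$ such that
\begin{equation}\label{uniform}
Q=B_L(c)\quad\text{for all }c\in Q\setminus\{1\}.
\end{equation}

Enumerate $Q=\{q_1,q_2,\dots\}$ without repetitions, and define $f(q_n)=q_{n+1}$. We expand $f$ in the manner of a Newton interpolation series. Fix $c_0\in Q\setminus\{1\}$. By~\eqref{uniform}, we can recursively choose functions $f_\sigma:Q\rightarrow Q$, indexed by nonempty words $\sigma$ in $\{1,\dots,2L\}$, such that for all $u\in Q$
\begin{align*}
f(u)&=W_L\bigl(c_0;f_1(u),\dots,f_{2L}(u)\bigr),\\
f_\sigma(u)&=a_\sigma W_L\bigl(uq_{|\sigma|}^{-1};f_{\sigma1}(u),\dots,f_{\sigma(2L)}(u)\bigr),
\end{align*}
where $a_\sigma=f_\sigma(q_{|\sigma|})$. Consider the equations
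$$x=W_L(c_0;y_1,\dots,y_{2L}),\qquad y_\sigma=a_\sigma W_L\bigl(uq_{|\sigma|}^{-1};y_{\sigma1},\dots,y_{\sigma(2L)}\bigr).$$
In a solution in $Q$ with $u=q_n$, we have $y_\sigma=a_\sigma=f_\sigma(u)$ for all $\sigma$ of length $n$. By downward induction on the length, $x=f(u)$.

Lift the constants to $M$. Take copies of these equations indexed by $j\geqslant 0$, with $x=x_j$ and $u=x_{j+1}$ in the $j$-th copy. By Lemma~\ref{solve} there is a solution in $N$. Since $M$ is normal, all $x_j$ lie in $M$, and then so do all other variables. In $Q$ we obtain $x_j=f(x_{j+1})$ for all $j$. The indices of $x_0,x_1,\dots$ in the enumeration of $Q$ therefore strictly decrease, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{B} and of the first half of Theorem~\ref{A}}\label{ProofB}

Let $H$ be countably compact, and let $\varphi:H\rightarrow G$ be an epimorphism onto a countable group.

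\medskip
{\it Proof of Theorem~\ref{B}.}
Suppose that $G$ has an infinite nonabelian chief factor. Passing to the quotient by its centralizer, we may assume that $G$ has an infinite perfect monolith. Then $G$ is prime. By Corollary~\ref{primecase}, $H$ contains a rapid sequence with $\varphi(w_n)\neq 1$ for all $n$.

Give $H$ the topology of Lemma~\ref{metric}, and let $N$ be as in Section~\ref{Systems}. Then $\varphi(w_n)\in N$ for all large $n$, so $N\neq 1$. This contradicts Proposition~\ref{monolith}. \hfill $\Box$

\medskip
{\it Proof of the ``only if'' part of Theorem~\ref{A}.}
Suppose that $G$ is finitely generated and not virtually abelian. We may assume that $G$ is critical. Choose a finitely generated subgroup $F\leqslant H$ with $\varphi(F)=G$. By Theorem~\ref{C}, it contains a rapid sequence with $\varphi(w_n)\neq 1$ for all $n$.

As above, Lemma~\ref{metric} gives a completely metrizable topology on $H$ for which $N\neq 1$. By Lemma~\ref{critical}(c), this contradicts Proposition~\ref{RF} or Proposition~\ref{monolith}. \hfill $\Box$

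\section{Proof of the second half of Theorem~\ref{A}}\label{ProofA}

Let $\T=\mathbb{R}/\Z$ and $\mathfrak{c}=2^{\aleph_0}$. An \emph{$m$-relation} among elements $x_1,\dots,x_l$ of an abelian group is an equality $\sum a_ix_i=0$ with integers $|a_i|\leqslant m$. We need a uniform version of Kronecker's theorem.

\begin{lemma}\label{Kronecker}
For all $k\in\N$ and $\varepsilon>0$ there is $m=m(k,\varepsilon)\geqslant 1$ with the following property. Let $x_1,\dots,x_l$, where $l\leqslant k$, be elements of an abelian group $E$. Suppose that $\theta_1,\dots,\theta_l\in\T$ satisfy all $m$-relations satisfied by $x_1,\dots,x_l$. Then there is a character $\chi:E\rightarrow\T$ such that $\chi(x_i)$ is within $\varepsilon$ of $\theta_i$ for all $i$.
\end{lemma}

\begin{proof}
We may fix $l$. The tuples $(\chi(x_i))$ form the annihilator in $\T^l$ of the group of all relations. So if the lemma fails, there are subgroups $A_m\leqslant\Z^l$ and points $\theta^{(m)}$ at distance at least $\varepsilon$ from $A_m^\perp$ which annihilate all vectors of $A_m$ with entries bounded by $m$.

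Along a subsequence, $A_m$ converges pointwise to a subgroup $A$, and $\theta^{(m)}$ converges to some $\theta\in A^\perp$. The Haar measures of $A_m^\perp$ converge weakly to that of $A^\perp$, since their Fourier coefficients converge. Hence $A_m^\perp$ eventually meets every neighborhood of $\theta$, a contradiction.
\end{proof}

\begin{proposition}\label{powers}
The free abelian group $E$ of rank $\mathfrak{c}$ has a Hausdorff group topology in which every finite power of $E$ is countably compact.
\end{proposition}

\begin{proof}
Call a sequence $(g(i))$ in $E^r$, $r\geqslant 1$, \emph{free} if for each nonzero $a\in\Z^r$ the sequence $a\cdot g(i)$ takes every value only finitely often. If a sequence is not free, then after passing to a subsequence and applying an element of $\operatorname{GL}_r(\Z)$, its last coordinate is constant. By induction on $r$, it suffices to provide every free sequence with a cluster point.

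\medskip
{\bf Step 1.} {\it The topology.}
Let $(e_\xi)_{\xi<\mathfrak{c}}$ be a basis of $E$, and enumerate the free sequences as $(g_\alpha)_{\alpha<\mathfrak{c}}$, with $g_\alpha$ in $E^{r_\alpha}$. Since $\mathfrak{c}$ has uncountable cofinality, we can choose pairwise disjoint $r_\alpha$-tuples $t_\alpha$ of distinct basis elements, whose indices exceed all indices occurring in $g_\alpha$. Choose infinite sets $A_\alpha\subseteq\{n\mid n\geqslant\max(3,r_\alpha)\}$ with pairwise finite intersections. Define
\begin{gather*}
s_1=1,\qquad l_n=ns_n,\qquad s_{n+1}=s_n+nl_n+1,\\
m_n=m(s_{n+1},2^{-n}),\qquad m_n'=(s_n+1)!\,m_n^{s_n+1}.
\end{gather*}

For each $\alpha$ choose pairwise disjoint sets $I_{\alpha,n}\subseteq\N$ of size $l_n$, for $n\in A_\alpha$, such that the coordinates of the tuples $g_\alpha(i)$, $i\in I_{\alpha,n}$, satisfy no nontrivial $m_n'$-relation. Since $g_\alpha$ is free, this can be done one index at a time. Let $p_\alpha$ be an ultrafilter containing every set $X$ such that $|X\cap I_{\alpha,n}|/l_n\rightarrow 1$ along $A_\alpha$. It is nonprincipal.

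We give $E$ the topology generated by the characters $\chi$ satisfying
\begin{equation}\label{admissible}
\chi(t_\alpha)=p_\alpha\text{-}\lim_i\chi(g_\alpha(i))
\end{equation}
for all $\alpha$. Then $t_\alpha$ is a cluster point of $g_\alpha$. It remains to find, for each $x\neq 0$, such a character with $\chi(x)\neq 0$.

\medskip
{\bf Step 2.} {\it Reduction to a countable subgroup.}
Choose a subgroup $E_0\ni x$, generated by countably many basis elements, with the following property: if $E_0$ contains a coordinate of $t_\alpha$, then it contains all coordinates of $t_\alpha$ and of all $g_\alpha(i)$. Let $J$ be the countable set of such $\alpha$.

It suffices to define $\chi$ on $E_0$ so that $\chi(x)\neq 0$ and \eqref{admissible} holds for $\alpha\in J$. Indeed, $\chi$ then extends to the remaining basis elements by transfinite recursion, using~\eqref{admissible} as the definition where it applies. After removing finitely many elements from each $A_\alpha$, $\alpha\in J$, we may assume that these sets are pairwise disjoint.

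\medskip
{\bf Step 3.} {\it Construction of $\chi$.}
Enumerate $E_0=\{x_1,x_2,\dots\}$ with $x_1=x$. Start with $X_1=\{x_1\}$ and a character $\chi_0$ with $\chi_0(x)=1/2$. At stage $n$ we are given $\chi_{n-1}$ and a set $X_n$ of at most $s_n$ elements. If $n$ lies in no $A_\alpha$ with $\alpha\in J$, put $\chi_n=\chi_{n-1}$ and $X_{n+1}=X_n\cup\{x_{n+1}\}$.

Suppose that $n\in A_\alpha$ with $\alpha\in J$. Choose a maximal subset $I_n'\subseteq I_{\alpha,n}$ such that every $m_n$-relation among $X_n$ and the coordinates of the $g_\alpha(i)$, $i\in I_n'$, has zero coefficients at these coordinates. We claim that $|I_{\alpha,n}\setminus I_n'|\leqslant s_n$.

By maximality, each omitted index $j$ gives an $m_n$-relation among $X_n$ and the coordinates of the $g_\alpha(i)$, $i\in I_n'\cup\{j\}$, in which $g_\alpha(j)$ occurs nontrivially. Given $s_n+1$ such relations, we can eliminate $X_n$ by a nontrivial integer combination with coefficients bounded by $s_n!\,m_n^{s_n}$. The result is a nontrivial $m_n'$-relation, contrary to the choice of $I_{\alpha,n}$. This proves the claim.

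By Lemma~\ref{Kronecker}, there is a character $\chi_n$ within $2^{-n}$ of $\chi_{n-1}$ on $X_n$, such that $\chi_n(g_\alpha(i))$ is within $2^{-n}$ of $\chi_{n-1}(t_\alpha)$ for all $i\in I_n'$. Obtain $X_{n+1}$ from $X_n$ by adding $x_{n+1}$ and the coordinates of these $g_\alpha(i)$.

The characters $\chi_n$ converge pointwise to a character $\chi$. Its value at $x$ is within $\sum_{n\geqslant 3}2^{-n}=1/4$ of $1/2$. For $n\in A_\alpha$ and $i\in I_n'$, the tuple $\chi(g_\alpha(i))$ is within $2^{1-n}$ of $\chi_{n-1}(t_\alpha)$. By the claim, $\bigcup_{n\in A_\alpha}I_n'$ belongs to $p_\alpha$. Hence~\eqref{admissible} holds.
\end{proof}

{\it Proof of the ``if'' part of Theorem~\ref{A}.}
Let $G$ have a normal subgroup $\Z^d$ of finite index. Take $E$ as in Proposition~\ref{powers} and write $E=\Z\oplus E'$. The conjugation action of $G$ on $\Z^d$ defines a semidirect product
$$H=(\Z^d\otimes E')\rtimes G,$$
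which maps onto $G$. It has the normal subgroup $(\Z^d\otimes E')\oplus\Z^d=E^d$ of finite index. The group $H$ acts on $E^d$ by integer matrices, hence by homeomorphisms. Declaring $E^d$ open makes $H$ a countably compact group. \hfill $\Box$

\section{Applications to acylindrically hyperbolic groups}\label{Applications}

\subsection{A transfer principle}

The following proposition converts results on completely metrizable groups into results on countably compact groups.

\begin{proposition}\label{transfer}
Let $H$ be countably compact and let $\varphi:H\rightarrow G$ be a homomorphism. Suppose that some finitely generated subgroup of $\varphi(H)$ is not virtually abelian. Then $H$ admits a completely metrizable group topology in which every neighborhood of $1$ has infinite image.
\end{proposition}

\begin{proof}
Choose a finitely generated subgroup $F\leqslant H$ such that $\varphi(F)$ has a critical quotient $Q$. By Theorem~\ref{C}, $F$ contains a rapid sequence whose terms are nontrivial in $Q$. Take the topology of Lemma~\ref{metric}.

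Suppose that some neighborhood of $1$ has finite image. The smallest such image $N$ is a normal subgroup of $\varphi(H)$, and it contains $\varphi(w_n)$ for large $n$. Then the image of $N\cap\varphi(F)$ in $Q$ is a nontrivial finite normal subgroup. This contradicts Lemma~\ref{critical}(a).
\end{proof}

\begin{corollary}
Let $\Sigma$ be a connected compact orientable surface. Every homomorphism from a countably compact group to the mapping class group of $\Sigma$ has virtually abelian image.
\end{corollary}

\begin{proof}
By the completely metrizable case of \cite[Theorem C]{BC}, every homomorphism from a completely metrizable group to the mapping class group has finite image on an open subgroup. By Proposition~\ref{transfer}, our image contains no nonabelian free subgroup. It is therefore virtually abelian by the theorem of Ivanov~\cite{Iv} and McCarthy~\cite{Mc}.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}

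We use the following consequence of the completely metrizable case of \cite[Theorem A]{BC}.

\medskip
\noindent
$(\ast)$ {\it Every epimorphism from a completely metrizable group onto an acylindrically hyperbolic group has finite image on an open subgroup.}
\medskip

Acylindrically hyperbolic groups contain nonabelian free subgroups~\cite{Osin}. So by $(\ast)$ and Proposition~\ref{transfer}, no quotient of a countably compact group is acylindrically hyperbolic.

Suppose that (a) and (b) fail. By \cite[Theorem 1.1]{Osin}, $G$ has an acylindrical action on a hyperbolic space for which $\varphi(H)$ contains two independent loxodromic elements $\varphi(h_1)$ and $\varphi(h_2)$.

Let $W$ be a closed countably compact neighborhood of $1$ in $H$. It is precompact, so the completion of $H$ is a locally compact group in which the closure $\overline W$ is a compact neighborhood of $1$. Let $U$ be the open subgroup generated by $\overline W$, $h_1$ and $h_2$, and put $H_1=H\cap U$. Then $\varphi(H_1)$ is acylindrically hyperbolic. By the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}, $U$ has a compact normal subgroup $K$ such that $U/K$ is metrizable, and hence completely metrizable.

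The group $H\cap K$ is closed in $H$ and is covered by finitely many translates of $W$, so it is countably compact. Its image $A=\varphi(H\cap K)$ is normal in $\varphi(H_1)$ and is not acylindrically hyperbolic. By \cite[Lemma 7.1]{Osin}, $A$ is finite. Therefore $\varphi(H_1)/A$ is acylindrically hyperbolic \cite[Lemma 3.9]{MO}.

The image of $W$ in the metrizable group $U/K$ is countably compact, hence compact. It thus equals the image of $\overline W$, which is a neighborhood of $1$. So the image of $H_1$ in $U/K$ is an open dense subgroup, that is, all of $U/K$. Consequently $\varphi$ induces an epimorphism $U/K\rightarrow\varphi(H_1)/A$. By $(\ast)$, some open subgroup of $U/K$ has finite image. Its preimage in $H_1$ is an open subgroup of $H$ with finite image under $\varphi$.

Choose an open subgroup $V\leqslant H$ for which $|\varphi(V)|$ is minimal. For $h\in H$ we have $\varphi(V)=\varphi(V\cap V^h)\leqslant\varphi(V)^{\varphi(h)}$. Hence $\varphi^{-1}(\varphi(V))$ is an open normal subgroup with finite image, and (c) holds. \hfill $\Box$

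\begin{thebibliography}{99}

\bibitem{BC} O. Bogopolski, S. M. Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups}, arXiv:1907.10166.

\bibitem{CC} G. R. Conner, S. M. Corson, \emph{A note on automatic continuity}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1710.04787.

\bibitem{CCK} G. R. Conner, S. M. Corson, C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem{CV} S. M. Corson, O. Varghese, \emph{A Nunke type classification in the locally compact setting}, J. Algebra 563 (2020).

\bibitem{DS} D. Dikranjan, D. Shakhmatov, \emph{Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. 133 (1998).

\bibitem{Du} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961).

\bibitem{FR} J. T. Fraga, V. de O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317.

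\bibitem{Hall} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959).

\bibitem{HH} W. Herfort, W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017).

\bibitem{HR} E. Hewitt, K. A. Ross, \emph{Abstract harmonic analysis I}, Springer, 1963.

\bibitem{Hi} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952).

\bibitem{HMRS} M. Hru\v{s}\'ak, J. van Mill, U. A. Ramos-Garc\'{\i}a, S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem{Mc} J. McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{MO} A. Minasyan, D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

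\bibitem{NS} N. Nikolov, D. Segal, \emph{Generators and commutators in finite groups; abstract quotients of compact groups}, Invent. Math. 190 (2012).

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Thom} A. Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. 56 (2013).

\bibitem{Tk} M. G. Tkachenko, \emph{Countably compact and pseudocompact topologies on free Abelian groups}, Soviet Math. (Iz. VUZ) 34 (1990).

\bibitem{To} A. H. Tomita, \emph{A group topology on the free Abelian group of cardinality $\mathfrak{c}$ that makes its finite powers countably compact}, Topology Appl. 196 (2015).

\end{thebibliography}

\end{document}
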